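\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}

\title[Global Wellposedness of NLS in Modulation Spaces]{A Short Proof of Global Wellposedness of NLS in Modulation Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Klaus' theorem that the defocusing cubic nonlinear Schr\"odinger equation on the line is globally wellposed in $M^1_{p,1}$, and in $M^s_{p,q}$ for $s>2-1/q$, whenever $p<\infty$. The datum is split once, into a small part and a part in $H^1$. The small part generates a solution on any prescribed time interval, and the difference of the two solutions is controlled by a sum of three squares. Neither an expansion in Picard iterates nor complete integrability is used.
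\end{abstract}

\maketitle

\section{Introduction}

We consider the defocusing cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:NLS}
	\begin{cases}
		iu_t + u_{xx} = 2|u|^2 u,\\
		u(0) = u_0,
	\end{cases}
\end{equation}
on the real line, with $u_0$ in one of Feichtinger's modulation spaces $M^s_{p,q}$ \cite{feichtinger}. For large $p$ such data may have infinite mass and infinite energy, so the conservation laws do not apply directly. The main theorem of Klaus \cite[Theorem 5.14 and Remark 5.15]{klaus} says that the solutions are global nevertheless. We reprove it (see Theorem \ref{thm:main}): \emph{Let $1\le p<\infty$. Every $u_0\in M^1_{p,1}$ generates a unique global solution of \eqref{eq:NLS} in $M^1_{p,1}$, and the same is true in $M^s_{p,q}$ if $1\le q\le\infty$ and $s>2-1/q$.}

The local theory in these spaces goes back to \cite{wangzhaoguo,bgor,benyi}. Global solutions for smooth data in $L^p$, $2<p<\infty$, were constructed by Dodson--Soffer--Spencer \cite{dss}, whose method was carried over to modulation spaces by Schippa \cite{schippa} and Klaus \cite{klaus}. One subtracts Picard iterates from $u$, their number growing with $p$, until the remainder lies in $H^1$. This requires multilinear bounds for the iterates, a local theory for the forced equation of the remainder, a coercivity estimate for its Hamiltonian, and bounds for the forcing term and its time derivative. Recently the case $p=\infty$ was settled by means of complete integrability. Kotani--Wang--Xu--Zhang \cite{kwxz} treat $M^5_{\infty,1}$, for both signs of the nonlinearity, by Sato--Segal--Wilson theory. Klaus \cite{klaus2026} treats \eqref{eq:NLS} in $M_{\infty,1}$ with a conserved density built from Weyl solutions of the Lax operator. The latter result is stronger than the statement above, which follows from it by persistence of regularity, but it rests on a substantial spectral analysis.

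Our goal is to show that for finite $p$ neither the iterates nor the Lax operator are needed. Given $T$, we write $u_0=v_0+w_0$, where $v_0\in H^1$ and $w_0$ is so small that the local theory already provides its solution $w$ on $[0,T]$. Since $w$ is an exact solution, the equation for $v=u-w$ has no forcing term, and a direct computation shows that
\begin{equation}\label{eq:E}
	E=\int_\R |v|^2+|v_x|^2+\big(|u|^2-|w|^2\big)^2\,dx
\end{equation}
satisfies a linear differential inequality. As the inequality is linear, the size of $v_0$ is irrelevant, and as $E$ is a sum of squares, there is no coercivity to prove. The argument is the same for all $p$, and it also yields a polynomial bound in time.

The ingredients have a history, and our contribution is to observe that together they give the theorem. Solving first for a small part of the datum and then estimating the energy of the rest is the method of Calder\'on \cite{calderon} for the Navier--Stokes equations, applied to the cubic wave equation by Gallagher--Planchon \cite{gallagherplanchon}. Data in modulation spaces were split by Chaichenets--Hundertmark--Kunstmann--Pattakos \cite{chkp}, following Vargas--Vega \cite{vargasvega}. Their argument is based on the mass and covers $M_{p,p'}$ for $p$ close to $2$. Our energy estimate is a variant of the one of Klaus--Kunstmann \cite[Theorem 4.1]{klauskunstmann} for periodic $w$, which was inspired by \cite{dss}. A relative energy around non-periodic solutions is also used in \cite{kwxz}. The Hamiltonian of \cite{klauskunstmann} is, up to normalization, \eqref{eq:E} with $2|w|^2|v|^2$ in place of $|v|^2$. The form \eqref{eq:E} is modeled on the Ginzburg--Landau energy used for data in $1+H^1$ \cite{bethuelsaut}.

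Sections \ref{sec:mod} and \ref{sec:lwp} contain the splitting and the standard facts on modulation spaces and local solutions, with proofs. The global argument is in Section \ref{sec:gwp}. We do not revisit the separate low regularity and illposedness results of \cite{klaus}.

\section{Modulation Spaces}\label{sec:mod}

Fix a real, even $\sigma\in C_c^\infty((-1,1))$ with $\sum_{k\in\Z}\sigma(\xi-k)=1$, and let $\square_k$ be the Fourier multiplier with symbol $\sigma(\xi-k)$. We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, $\langle k\rangle=(1+k^2)^{1/2}$ and $S(t)=e^{it\partial_x^2}$. Implicit constants may depend on the exponents $p,q,s$.

\begin{definition}
For $1\le p,q\le\infty$ and $s\ge0$, $M^s_{p,q}$ is the Banach space of tempered distributions with
\[
	\|f\|_{M^s_{p,q}}=\big\|\langle k\rangle^s\|\square_kf\|_p\big\|_{\ell^q_k}<\infty.
\]
We omit $s$ if $s=0$.
\end{definition}

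These norms are invariant under complex conjugation. The operators $\tilde\square_k=\square_{k-1}+\square_k+\square_{k+1}$ satisfy $\tilde\square_k\square_k=\square_k$, and their kernels are modulations of a single Schwartz function. Young's inequality therefore gives $\|\square_kf\|_r\lesssim\|\square_kf\|_p$ for $p\le r$, and $\|\partial_x\square_kf\|_\infty\lesssim\langle k\rangle\|\square_kf\|_\infty$. Together with H\"older's inequality in $k$ we obtain the continuous embeddings
\begin{equation}\label{eq:emb}
\begin{gathered}
	M^1_{p,1}\subset M^1_{r,1}\subset W^{1,\infty}\cap M_{\infty,1}\quad(p\le r\le\infty),\qquad H^1=M^1_{2,2}\subset M_{\infty,1},\\
	M^s_{p,q}\subset M^1_{p,1}\quad(s>2-1/q).
\end{gathered}
\end{equation}

The next lemma is well known \cite{wangzhaoguo,bgor,benyi}. We allow a truncated weight for later use.

\begin{lemma}\label{lem:basic}
Let $1\le p,q\le\infty$, $s\ge0$ and $1\le N\le\infty$. Let $\|\cdot\|_{(N)}$ be the norm of $M^s_{p,q}$ with $\langle k\rangle^s$ replaced by $m_k=\min(\langle k\rangle,N)^s$. Then, uniformly in $N$,
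\begin{align}
	\|fg\|_{(N)}&\lesssim\|f\|_{(N)}\|g\|_{M_{\infty,1}}+\|f\|_{M_{\infty,1}}\|g\|_{(N)},\label{eq:product}\\
	\|S(t)f\|_{(N)}&\lesssim\langle t\rangle^{1/2}\|f\|_{(N)}.\label{eq:linear}
\end{align}
If $q<\infty$, the group $S(t)$ is strongly continuous on $M^s_{p,q}$.
\end{lemma}

\begin{proof}
We have $\square_k(\square_jf\,\square_lg)=0$ unless $|k-j-l|\le2$, and in that case $m_k\le4^s(m_j+m_l)$. Hence
\[
	m_k\|\square_k(fg)\|_p\lesssim\sum_{|k-j-l|\le2}\big(m_j\|\square_jf\|_p\|\square_lg\|_\infty+\|\square_jf\|_\infty\, m_l\|\square_lg\|_p\big),
\]
and \eqref{eq:product} follows from $\ell^q*\ell^1\subset\ell^q$.

Let $a_t$ be the symbol of $S(t)\tilde\square_0$. Up to a translation and a factor of modulus one, $S(t)\tilde\square_k$ has the same kernel as $S(t)\tilde\square_0$. The $L^1$ norm of this kernel is $\lesssim\|a_t\|_2^{1/2}\|\partial_\xi a_t\|_2^{1/2}\lesssim\langle t\rangle^{1/2}$. Since $\square_kS(t)=S(t)\tilde\square_k\square_k$, this proves \eqref{eq:linear}. For fixed $k$ the kernel is continuous in $t$ with values in $L^1$, so strong continuity follows by dominated convergence in $k$.
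\end{proof}

The assumption $p<\infty$ enters only through the following splitting. For global existence alone, the density of Schwartz functions in $M^1_{p,1}$ could be used instead.

\begin{lemma}\label{lem:split}
Let $2\le p<\infty$ and $\varepsilon>0$. Every $f\in M^1_{p,1}$ can be written as $f=g+h$ with
\[
	\|h\|_{M^1_{\infty,1}}\le\varepsilon,\qquad\|g\|_{H^1}\lesssim\varepsilon^{1-p/2}\|f\|_{M^1_{p,1}}^{p/2}.
\]
\end{lemma}

\begin{proof}
Let $f\neq0$ and $\delta>0$. Write $\square_kf=g_k+h_k$, where $g_k$ equals $\square_kf$ on the set $\{|\square_kf|>\delta\|\square_kf\|_p\}$ and vanishes elsewhere. Then
\[
	\|h_k\|_\infty\le\delta\|\square_kf\|_p,\qquad\|g_k\|_2\le\delta^{1-p/2}\|\square_kf\|_p.
\]
Put $g=\sum_k\tilde\square_kg_k$ and $h=\sum_k\tilde\square_kh_k$. The $k$th terms have frequencies in $[k-2,k+2]$, so the triangle inequality gives $\|h\|_{M^1_{\infty,1}}\le C\delta\|f\|_{M^1_{p,1}}$ and $\|g\|_{H^1}\le C\delta^{1-p/2}\|f\|_{M^1_{p,1}}$. Choose $\delta=\varepsilon/(C\|f\|_{M^1_{p,1}})$.
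\end{proof}

\section{Local Wellposedness}\label{sec:lwp}

\begin{definition}\label{def:sol}
A solution of \eqref{eq:NLS} on an interval $I\ni0$ is a function $u\in C(I,M^1_{\infty,1})$ such that
\begin{equation}\label{eq:duhamel}
	u(t)=S(t)u_0-2i\int_0^tS(t-\tau)(|u|^2u)(\tau)\,d\tau.
\end{equation}
We call it a solution in $M^s_{p,q}$ if moreover $t\mapsto S(-t)u(t)$ is continuous in $M^s_{p,q}$.
\end{definition}

For $q<\infty$ the last condition just means $u\in C(I,M^s_{p,q})$. For $q=\infty$ it implies that $u$ is locally bounded in $M^s_{p,\infty}$, while continuity of $u$ itself can fail (Remark \ref{rem:qinfty}).

\begin{lemma}\label{lem:local}
Let $1\le p\le\infty$ and $X=M^1_{p,1}$. There is $c>0$ such that, whenever $T\langle T\rangle^{3/2}\|u_0\|_X^2\le c$, equation \eqref{eq:NLS} has a solution $u\in C([0,T],X)$ with
\[
	\|u(t)\|_X\lesssim\langle T\rangle^{1/2}\|u_0\|_X.
\]
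Solutions are unique. If the maximal time of existence $T^*$ in $X$ is finite, then $\|u(t)\|_X$ is unbounded on $[0,T^*)$.
\end{lemma}

\begin{proof}
By \eqref{eq:emb} and \eqref{eq:product}, $X$ is an algebra. Let $B=C\langle T\rangle^{1/2}\|u_0\|_X$ be the bound \eqref{eq:linear} for $S(t)u_0$ on $[0,T]$. On the ball of radius $2B$ in $C([0,T],X)$, the right-hand side of \eqref{eq:duhamel} has Lipschitz constant $\lesssim T\langle T\rangle^{1/2}B^2\lesssim c$. For small $c$ this is at most $1/2$, and we have a contraction of the ball into itself. The same difference estimate in $M^1_{\infty,1}$ and Gronwall's inequality give uniqueness. The last claim holds because the time of existence is bounded below on bounded subsets of $X$.
\end{proof}

As in \cite{klaus}, the $M_{\infty,1}$ norm controls all the others.

\begin{lemma}\label{lem:persist}
Let $1\le p,q\le\infty$, $s\ge0$ and $T<\infty$. Let $u\in C([0,T),M^1_{p,1})$ be a solution with $\|u(t)\|_{M_{\infty,1}}\le A$ on $[0,T)$ and $u_0\in M^s_{p,q}$. Then $u$ is a solution in $M^s_{p,q}$, and $\|u(t)\|_{M^s_{p,q}}\le C(A,T)\|u_0\|_{M^s_{p,q}}$ on $[0,T)$.
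\end{lemma}

\begin{proof}
For $N<\infty$ we have $\|\cdot\|_{(N)}\le N^s\|\cdot\|_{M^1_{p,1}}$, so $\|u(t)\|_{(N)}$ is finite and continuous in $t$. By \eqref{eq:duhamel} and Lemma \ref{lem:basic},
\[
	\|u(t)\|_{(N)}\lesssim\langle T\rangle^{1/2}\Big(\|u_0\|_{M^s_{p,q}}+A^2\int_0^t\|u(\tau)\|_{(N)}\,d\tau\Big).
\]
Gronwall's inequality bounds $\|u(t)\|_{(N)}$ uniformly in $t$ and $N$. Hence the derivative $-2iS(-t)(|u|^2u)$ of $S(-t)u(t)$ is bounded in $\|\cdot\|_{(N)}$, and $S(-t)u(t)$ is Lipschitz in this norm, again uniformly in $N$. Let $N\to\infty$.
\end{proof}

\section{Global Wellposedness}\label{sec:gwp}

We compare two solutions, of which only one is assumed to obey a known bound.

\begin{lemma}\label{lem:energy}
Let $u,w$ be solutions on $[0,T]$ with $u(0)-w(0)\in H^1$, and assume $|w|,|w_x|\le K\le1$ on $[0,T]\times\R$. Then $v=u-w\in C([0,T],H^1)$, and the quantity \eqref{eq:E} satisfies
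\[
	E(t)\le e^{24Kt}E(0).
\]
\end{lemma}

\begin{proof}
We introduce
\[
	\rho=|u|^2-|w|^2=\bar uv+w\bar v,\qquad J=\bar uu_x-\bar ww_x=\bar uv_x+\bar vw_x.
\]
Subtracting the equations for $u$ and $w$ gives
\begin{equation}\label{eq:v}
	iv_t+v_{xx}=2F,\qquad F=\rho u+|w|^2v=(|u|^2+|w|^2)v+uw\bar v.
\end{equation}
Regard the Duhamel form of \eqref{eq:v} as a real-linear equation for $v$. Its coefficients lie in $C([0,T],M^1_{\infty,1})$, so they act boundedly on $M^1_{\infty,1}$ and, by \eqref{eq:emb}, on $H^1$. Its Neumann series, whose $n$th term is $O(C^n/n!)$, thus converges to $v$ in both spaces, uniformly on $[0,T]$. Therefore $v,\rho,F\in C([0,T],H^1)$ and $J\in C([0,T],L^2)$.

Since $S(t)$ is unitary on $H^1$ and $\partial_t(S(-t)v)=-2iS(-t)F$ in $H^1$, we have
\[
	\frac{d}{dt}\int|v|^2+|v_x|^2\,dx=4\imag\int F\bar v+F_x\bar v_x\,dx.
\]
We insert $F=\rho u+|w|^2v$ and $u=v+w$. The real multiples of $|v|^2$ and $|v_x|^2$ drop out, and the right-hand side becomes
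\begin{equation}\label{eq:first}
	4\int\rho\imag(w\bar v+w_x\bar v_x)+(|w|^2)_x\imag(v\bar v_x)+\rho_x\imag(u\bar v_x)\,dx.
\end{equation}

Next, $u$ and $w$ are continuous in $H^1_{\rm loc}$ and $C^1$ in $H^{-1}_{\rm loc}$, which justifies the local conservation of mass, $\partial_t|u|^2=-2\partial_x\imag(\bar uu_x)$, and likewise for $w$. Hence $\rho_t=-2\partial_x\imag J\in C([0,T],H^{-1})$, and pairing with $\rho\in C([0,T],H^1)$ gives
\begin{equation}\label{eq:second}
	\frac{d}{dt}\int\rho^2\,dx=4\int\rho_x\imag(\bar uv_x)+\rho_x\imag(\bar vw_x)\,dx.
\end{equation}
The last term of \eqref{eq:first} cancels the first term of \eqref{eq:second}. This is where the defocusing sign is used. We are left with
\begin{equation}\label{eq:identity}
	E'=4\int\rho\imag(w\bar v+w_x\bar v_x)+(|w|^2)_x\imag(v\bar v_x)+\rho_x\imag(\bar vw_x)\,dx.
\end{equation}

Let $D=|v|^2+|v_x|^2+\rho^2$ be the density of $E$. The first two terms of the integrand in \eqref{eq:identity} are each at most $KD$. For the third we use $\rho_x=2\real J$ and $\bar uv=\rho-w\bar v$ to find
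\[
	|v\rho_x|\le2|vJ|=2\big|(\rho-w\bar v)v_x+|v|^2w_x\big|\le4D,
\]
so that it is at most $4KD$. Thus $E'\le24KE$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$ and $u_0\in M^1_{p,1}$. Then \eqref{eq:NLS} has a unique global solution $u\in C(\R,M^1_{p,1})$. With $r=\max(p,2)$ and $R=1+\|u_0\|_{M^1_{p,1}}$, it satisfies
\begin{equation}\label{eq:growth}
	\|u(t)\|_{M_{\infty,1}}\lesssim R^{1+r/2}\langle t\rangle^{3(r-2)/4}.
\end{equation}
Moreover, if $1\le q\le\infty$ and $s>2-1/q$, then every $u_0\in M^s_{p,q}$ generates a unique global solution in $M^s_{p,q}$.
\end{theorem}

\begin{proof}
By the symmetry $u(t)\mapsto\bar u(-t)$ it suffices to consider $t\ge0$. Let $u\in C([0,T^*),M^1_{p,1})$ be the maximal solution from Lemma \ref{lem:local}. Fix $T\ge1$ and put $\varepsilon=c_0T^{-3/2}$, with a small absolute constant $c_0>0$. Since $u_0\in M^1_{r,1}$, Lemma \ref{lem:split} gives
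\[
	u_0=v_0+w_0,\qquad\|w_0\|_{M^1_{\infty,1}}\le\varepsilon,\qquad\|v_0\|_{H^1}\lesssim R^{r/2}T^{3(r-2)/4}.
\]
If $c_0$ is small enough, Lemma \ref{lem:local} in $M^1_{\infty,1}$ provides a solution $w$ with datum $w_0$ on all of $[0,T]$, and $\|w(t)\|_{M^1_{\infty,1}}\lesssim c_0/T$. In particular we may assume $|w|,|w_x|\le1/T$.

We apply Lemma \ref{lem:energy} with $K=1/T$. Since $\big||u_0|^2-|w_0|^2\big|\lesssim R|v_0|$, we obtain for $0\le t<\min(T,T^*)$
\[
	\|u(t)-w(t)\|_{H^1}^2\le E(t)\le e^{24}E(0)\lesssim R^2\|v_0\|_{H^1}^2,
\]
and hence, by \eqref{eq:emb},
\begin{equation}\label{eq:apriori}
	\|u(t)\|_{M_{\infty,1}}\lesssim\|w(t)\|_{M^1_{\infty,1}}+\|u(t)-w(t)\|_{H^1}\lesssim R^{1+r/2}T^{3(r-2)/4}.
\end{equation}
If $T^*$ were finite, then \eqref{eq:apriori} with $T=1+T^*$ and Lemma \ref{lem:persist} with $s=q=1$ would bound $\|u(t)\|_{M^1_{p,1}}$ on $[0,T^*)$, contradicting Lemma \ref{lem:local}. So $T^*=\infty$, and $T=1+t$ in \eqref{eq:apriori} gives \eqref{eq:growth}.

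Finally, if $s>2-1/q$, then $M^s_{p,q}\subset M^1_{p,1}$. A datum in $M^s_{p,q}$ therefore has a unique global solution, which is a solution in $M^s_{p,q}$ by \eqref{eq:growth} and Lemma \ref{lem:persist}.
\end{proof}

\begin{remark}
Let $Y$ be one of the spaces of initial data in Theorem \ref{thm:main}. On compact time intervals the flow is Lipschitz on bounded subsets of $Y$. Indeed, by \eqref{eq:growth} and Lemma \ref{lem:persist}, two solutions $u,\tilde u$ with data in such a set are uniformly bounded in $Y$. By \eqref{eq:emb} and \eqref{eq:product}, $Y$ is an algebra, so Gronwall's inequality applies to $\|S(-t)(u-\tilde u)(t)\|_Y$.
\end{remark}

\begin{remark}\label{rem:qinfty}
For $q=\infty$ one cannot require $u\in C(\R,M^s_{p,\infty})$. Let $s>2$ and $u_0=\sum_{k\ge1}\langle k\rangle^{-s}e^{ikx}\varphi(x)$, where $\varphi\ne0$ is a Schwartz function with Fourier support in a small neighborhood of $0$. At $t_k=\pi/k^2$ we have
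\[
	S(t_k)(e^{ikx}\varphi)=-e^{ikx}(S(t_k)\varphi)(x-2\pi/k),
\]
so $\langle k\rangle^s\|\square_k(S(t_k)u_0-u_0)\|_p\to2\|\varphi\|_p$. On the other hand $u(t)-S(t)u_0\to0$ in $M^s_{p,\infty}$ as $t\to0$, by Theorem \ref{thm:main}. Hence $u$ is discontinuous at $t=0$ in this norm.
\end{remark}

\end{document}
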